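\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\T{\mathcal{T}}
\def\cc{\mathbf{c}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Unbiased Monte Carlo estimation of diffusion expectations:\\ the critical continuity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of $\E[g(X_T)]$ from point values of the data, where $g$ is Lipschitz or H\"older and $X$ is a uniformly elliptic diffusion whose coefficients have modulus of continuity $(\log 1/r)^{-\gamma}$. In every dimension, an unbiased estimator with finite variance and finite mean cost exists if and only if $\gamma>1/4$. For every $\gamma>0$, the smallest error attainable at cost $n$ is $n^{-\min(1/2,\,2\gamma)+o(1)}$, and unbiased estimators approach this exponent.
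\end{abstract}

\section{Introduction}

Given a $d$-dimensional Brownian motion $W$, consider on $[0,T]$ the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $b$ and $a:=\sigma\sigma^\top$ are bounded and $a$ is uniformly elliptic. The quantity to be computed is
\[
u:=\E[g(X_T)].
\]
Suppose that a variable with mean $u$ and finite variance can be simulated at finite mean cost. Averaging independent copies then gives an error of order $n^{-1/2}$ at cost $n$, with no time step to tune. We ask how much regularity of $a$ and $b$ this requires.

One way to obtain such a variable is to randomize the level in the \textit{multilevel Monte Carlo} method \cite{Giles,RG}. Another is to freeze the coefficients between random times and to correct by a product of weights. The second approach is the probabilistic form of the \textit{parametrix} expansion. It is due to Bally and Kohatsu-Higa \cite{BK} and to Henry-Labord\`ere, Tan and Touzi \cite{HTT}. Doumbia, Oudjane and Warin \cite{DOW} proved that gamma distributed time steps make the variance finite, with or without resampling, if $a,b$ are Lipschitz in space and H\"older in time and $g$ is Lipschitz and $C^2$. Andersson and Kohatsu-Higa \cite{AK} independently controlled the variance through the law of the steps. H\"older coefficients are covered by \cite{BK,AK} and by Bouchard and Tan \cite{BT}.

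\textit{Exact simulation} of $X_T$ also provides such a variable. It was introduced in dimension one in \cite{BR} and extended to several dimensions, at infinite mean cost, in \cite{BZ}. Blanchet, Jin and Liu \cite{BJL} recently achieved finite mean cost for $C^1_b$ coefficients, again by means of the parametrix.

The parametrix constructions bound the expansion in absolute value. If $a$ has modulus of continuity $\omega$, each order then produces a factor $\int_0^1\omega(r)\,dr/r$. For $\omega(r)=(\log 1/r)^{-\gamma}$, this kind of argument is limited to the Dini range $\gamma>1$. Yet \eqref{sde} has a unique weak solution for every continuous $a$ \cite{SV}.

We show that the true threshold is $\gamma=1/4$. Above it, we construct an unbiased estimator with finite variance and finite mean cost. At or below it, we prove that there is none, even for $b=0$ and a fixed smooth payoff. We also find the optimal exponent of convergence for every $\gamma>0$.

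The value $1/4$ can be understood as follows. On the $N$ dyadic scales between $2^{-N}$ and $2^{-2N}$, the matrix $a$ oscillates by about $N^{-\gamma}$. Cancellations between scales reduce the nonlinear effect of these oscillations on $u$ to about $N^{-2\gamma}$. It takes about $N$ evaluations to detect this effect. Hence these scales contribute about $N^{1-4\gamma}$ to the product of variance and cost.

Several known ideas enter the proofs. We perturb a constant coefficient equation in $L^p$, as Stroock and Varadhan do \cite{SV}. We add the scales one at a time through a quadratic identity, in the manner of Polchinski's equation \cite{Pol}. The sums over scales are estimated by a randomized multilevel scheme \cite{RG}, combined with medians of means \cite{NY} and with thresholding, which is used for quadratic functionals of sparse vectors in \cite{CT,CCT}. We also use the logarithmic bound for triangular truncations \cite{KP}. The lower bound compares two priors, as is usual in statistics \cite{Tsy} and in the complexity theory of SDEs \cite{MY}. To handle adaptive algorithms we use an online form of the heavy-light decomposition of a tree \cite{ST}.

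\section{Notations and main results}

We write $z=(t,x)\in\R^{1+d}$. The symbols $D,D^2$ denote derivatives in $x$, $A:B=\mathrm{tr}(AB^\top)$, and $\mathcal L=\frac12a:D^2+b\cdot D$. Fix $d,T,x_0$ and numbers $\Lambda\ge2$, $\theta\in(0,1]$, $\gamma>0$. Put $\omega_\gamma(r)=(1+\log^+(1/r))^{-\gamma}$. Let $\mathcal F_\gamma$ be the set of data $(a,b,g)$ that satisfy the following assumption.

\begin{ass}\label{ass:main}
\begin{enumerate}
\item $\Lambda^{-1}\mathbb I\le a\le\Lambda\mathbb I$ and $|b|\le\Lambda$.
\item $|a(z)-a(z')|+|b(z)-b(z')|\le\Lambda\,\omega_\gamma(|z-z'|)$ for all $z,z'\in[0,T]\times\R^d$.
\item $|g(x_0)|\le\Lambda$ and $|g(x)-g(x')|\le\Lambda(|x-x'|^\theta+|x-x'|)$ for all $x,x'$.
\end{enumerate}
\end{ass}

An \textit{algorithm} knows the parameters of the class. It evaluates $a,b,g$ at points that may be chosen randomly and adaptively. Its \textit{cost} counts these evaluations, the uniform random draws, and the operations on real numbers (arithmetic, comparisons, integer part and elementary functions). In the lower bounds we charge only the evaluations of $a$.

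\begin{thm}\label{thm:var}
\begin{enumerate}
\item If $\gamma>1/4$, there are a constant $C$ and an algorithm whose output $Z$ satisfies, for all data in $\mathcal F_\gamma$,
\[
\E[Z]=u,\qquad \E[Z^2]\le C,\qquad \E[\mathrm{cost}]\le C .
\]
\item If $\gamma\le1/4$, no algorithm is unbiased with finite variance and finite mean cost for each element of $\mathcal F_\gamma$. This holds even if variance and cost need not be bounded uniformly in the data, $b=0$, and $g$ is a fixed smooth Lipschitz function.
\end{enumerate}
\end{thm}

Let $e_n$ be the infimum of $\sup_{\mathcal F_\gamma}\E|Z-u|$ over all algorithms, biased or not, with mean cost at most $n$ on $\mathcal F_\gamma$.

\begin{thm}\label{thm:rate}
\begin{enumerate}
\item If $\gamma\le1/4$ and $1<p<1/(1-2\gamma)$, there is an unbiased algorithm whose mean cost and $p$-th absolute moment are bounded on $\mathcal F_\gamma$.
\item For every $\gamma>0$, $e_n=n^{-\min(1/2,\,2\gamma)+o(1)}$. For $\gamma=1/4$ and large $n$, $e_n\ge C^{-1}n^{-1/2}\log\log n$.
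\end{enumerate}
\end{thm}

\begin{rem}
Data satisfying the assumptions of \cite{DOW} belong to $\mathcal F_\gamma$ for every $\gamma$, with a suitable $\Lambda$. Our constants are large, and we make no claim of practical efficiency. For $\gamma<1/4$, Theorem~\ref{thm:rate} rules out $p>1/(1-2\gamma)$ but does not decide the case of equality.
\end{rem}

\subsection*{Rules for combining estimators}

Let $x$ be a real, complex or matrix quantity that depends on the data and on some arguments. We write
\[
x\preceq s
\]
if there is a procedure of mean cost at most $10$ which, given the arguments, returns $Z$ with $\E Z=x$ and $\E|Z|^2\le s^2$. The bound $s$ is always an explicit function of the arguments. Distinct calls use independent randomness. Constants $C$ may change from line to line and depend neither on the data nor on the arguments. We use three rules.
\begin{itemize}
\item \textit{Thinning.} An unbiased procedure with second moment at most $s^2$ and mean cost at most $n\ge1$ gives $x\preceq C\sqrt n\,s$. Run it with probability $1/n$ and multiply the output by $n$; otherwise return $0$.
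\item \textit{Products.} If $x\preceq s$ and $x'\preceq s'$, then $xx'\preceq Css'$.
\item \textit{Mixing.} If $x_y\preceq s\,q(y)$ for a probability density $q$ that can be sampled and evaluated at bounded mean cost, then $\int x_y\,dy\preceq Cs$. The same holds for sums. In particular, $n$ terms that are each $\preceq s$ have sum $\preceq Cns$, and geometrically decreasing bounds can be summed.
\end{itemize}

Put $\langle z\rangle=(1+|z|^2)^{1/2}$, $\delta_jz=(4^jt,2^jx)$ and $M=d+3$. A \textit{cell of order $j$} is a set $Q=\delta_{-j}(v+[0,1)^{1+d})$ with $v\in\mathbb Z^{1+d}$, and $z_Q=\delta_{-j}v$ is its corner. Let $\rho$ be the Student density proportional to $\langle z\rangle^{-M}$, and let $\rho_j(z)=2^{j(d+2)}\rho(\delta_jz)$. For $j\ge k$,
\begin{equation}\label{conv}
\rho_j(y)\rho_k(z-y)\le C\rho_k(z)\big(\rho_j(y)+\rho_k(z-y)\big).
\end{equation}
To check this, reduce to $k=0$. If $|y|\le\langle z\rangle/2$, then $\rho(z-y)\le C\rho(z)$. Otherwise $\rho_j(y)\le C|y|^{-M}\le C\rho(z)$.

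We identify operators with their kernels, and $F\preceq s\rho_j$ stands for $F(z,z')\preceq s\rho_j(z-z')$. By \eqref{conv} and the rules above,
\begin{equation}\label{comp}
F\preceq s\rho_j,\quad H\preceq s'\rho_k\qquad\Longrightarrow\qquad FH\preceq Css'\rho_{j\wedge k}.
\end{equation}

Finally, let $m$ be a Fourier symbol given by an explicit formula. Suppose that $m\circ\delta_j$ has support in a fixed ball and uniformly bounded derivatives of each order. Then its convolution kernel $\check m$ satisfies, for each fixed $r$,
\begin{equation}\label{symb}
\check m(z)\preceq C_r\,\rho_j(z)\langle\delta_jz\rangle^{-r}.
\end{equation}
Indeed, integrate by parts in the Fourier inversion formula and draw the frequency uniformly in the ball. We often use \eqref{comp} and \eqref{symb} without mention.

\section{Multiscale representation with frozen coefficients}\label{sec:rep}

This section and the next concern a small perturbation of a constant coefficient equation. One should think of $\alpha$ as the perturbation and of $K$ as the second derivative of the unperturbed resolvent.

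\begin{ass}\label{ass:loc}
The function $\alpha$ is defined on $\R^{1+d}$, takes values in complex square matrices of fixed size, can be evaluated at bounded cost, and satisfies
\[
|\alpha|\le\epsilon,\qquad|\alpha(z)-\alpha(z')|\le\epsilon\,\omega_\gamma(|z-z'|).
\]
The operator $K$ is a Fourier multiplier with a known rational matrix symbol $\kappa$, and
\[
|\partial_\tau^l\partial_\xi^\nu\kappa(\tau,\xi)|\le C_{l,\nu}(1+|\tau|^{1/2}+|\xi|)^{-2l-|\nu|}\quad\text{for all }l,\nu.
\]
\end{ass}

In both sections $\epsilon$ is small enough, and the constants $C$ do not depend on it.

Fix an explicit smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Let $P_j$ have symbol $\chi\circ\delta_{-j}$ for $j\ge1$, and let $P_j=0$ for $j\le0$. Thus $P_jP_l=P_j$ when $l>j$. For $j\ge0$ and a finite interval $I$ of integers, set
\[
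\Delta_j=P_{j+1}-P_j,\quad K_j=(1-P_j)K,\quad A_j=\Delta_jK,\quad B_j=P_{j+2}-P_{j-1},\quad D_I=P_{\max I+3}-P_{\min I-2}.
\]
Then $K_0=K$ and $K_j-K_{j+1}=A_j=A_jB_j$. Also $B_jD_I=B_j$ for $j\in I$. For a constant matrix $c$ with $|c|\le\epsilon$, the frozen multipliers are
\[
K_j^c=(1-K_jc)^{-1}K_j,\qquad A_j^c=(1-K_{j+1}c)^{-1}A_j,\qquad B_j^c=B_j(1-cK_j)^{-1}.
\]
Given $n\ge0$, a centre $z_*$ and an integer $m$ with $|m|\le3M$, let
\[
\|f\|_m^2=2^{n(d+2)}\int|f(z)|^2\langle\delta_n(z-z_*)\rangle^{2m}dz .
\]

\begin{lem}\label{lem:L2}
For $\|\cdot\|_m$, the operators $K_j^c$ with $j\ge n$ have norm at most $C$. So do the finite sums $\sum_{j\ge n}\lambda_j(K_j^c-K_{j+1}^c)$ with $|\lambda_j|\le1$. Moreover,
\begin{equation}\label{square}
\sum_\iota\|\Theta_\iota f\|_m^2\le C\|f\|_m^2
\end{equation}
if $(\Theta_\iota)$ is $(A_j^c)_{j\ge n}$, or $(B_j^c)_{j\ge n}$, or $(D_I)$ for disjoint intervals $I\subset[n,\infty)$. The same holds for the transposed operators.
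\end{lem}

\begin{proof}
After composition with $\delta_n$, all the symbols have uniformly bounded derivatives of each order. For the sums and the $\ell^2$-valued families, this uses the fact that each frequency lies in a bounded number of supports. Multiplication by such a symbol is bounded on the Sobolev space $H^m$, and Plancherel's theorem concludes.
\end{proof}

Write $\beta=\alpha-c$. By Lemma~\ref{lem:L2}, the Neumann series
\[
\T_j=\alpha(1-K_j\alpha)^{-1},\qquad \T_j^c=\beta(1-K_j^c\beta)^{-1}
\]
converge and have norm at most $C\epsilon$ for $\|\cdot\|_m$ whenever $n\le j$.

\begin{lem}\label{lem:alg}
We have
\begin{align}
\T_j^c&=(1-cK_j)\T_j(1-K_jc)-c(1-K_jc),\label{refreeze}\\
\T_j^c-\T_{j+1}^c&=\T_{j+1}^cA_j^cB_j^c\T_j^c=\T_j^cA_j^cB_j^c\T_{j+1}^c,\label{ric}\\
P_k\T_jP_k&=P_k\alpha P_k+\sum_{i\ge j}P_k\T_{i+1}A_iB_i\T_iP_k,\label{series}
\end{align}
where the series of kernels converges pointwise. If $j\ge k+3$, the operators
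\[
F_{k,j}:=P_k\T_{j+1}^cA_j^c,\qquad H_{j,k}:=B_j^c\T_j^cP_k
\]
do not depend on $c$. Neither does $D_I(\T_l^c-\beta)P_k$ if $\min I\ge k+3$ and $l\ge\max I+4$.
\end{lem}

\begin{proof}
The resolvent identity gives $\T_j-c(1-K_jc)^{-1}=(1-cK_j)^{-1}\beta(1-K_j\alpha)^{-1}$. Together with $1-K_j\alpha=(1-K_jc)(1-K_j^c\beta)$, this proves \eqref{refreeze}. The resolvent identity also gives $K_j^c-K_{j+1}^c=A_j^cB_j^c$, and then \eqref{ric}. Since $K_i\to0$ strongly on $L^2$, we have $\T_i\to\alpha$ strongly, which proves \eqref{series}. The last assertions follow from \eqref{refreeze}: under the stated conditions $P_k$ annihilates $K_j,K_{j+1},K_l,A_j,B_j$ and $D_I$, and $D_IK_l=0$.
\end{proof}

We now group the scales. A \textit{generation} is a set of integers $[N,2N)$, where $N$ is a power of $2$. Cut it into consecutive \textit{blocks} of length $\lceil\sqrt N\rceil$, the last one possibly shorter. For $j\in[N,2N)$, let $j^*$ be the largest element of the block of $j$ plus $4$. Let $c_j(y)=\alpha(z_Q)$, where $Q$ is the cell of order $N$ that contains $y$. For $n\ge N$, Assumption~\ref{ass:loc} gives
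\begin{equation}\label{small}
|\alpha(z)-c_j(y)|\le
\begin{cases}
C\epsilon N^{-\gamma}&\text{if }\langle\delta_n(z-y)\rangle\le2^{N/2},\\
C\epsilon N^{-\gamma}\langle\delta_n(z-y)\rangle&\text{for all }z.
\end{cases}
\end{equation}

Fix $k\ge4$ and an interval $J\subset[N,2N)$ with $\min J\ge k+3$. For $j\in J$, split $H_{j,k}=H_j^1+H_j^2+H_j^3$ and $F_{k,j}=F_j^1+F_j^2+F_j^3$, where
\begin{align*}
H_j^1&=B_j^c\beta P_k,&H_j^2&=B_j^c(\T_j^c-\T_{j^*}^c)P_k,&H_j^3&=B_j^c(\T_{j^*}^c-\beta)P_k,\\
F_j^1&=P_k\beta A_j^c,&F_j^2&=P_k(\T_{j+1}^c-\T_{j^*}^c)A_j^c,&F_j^3&=P_k(\T_{j^*}^c-\beta)A_j^c .
\end{align*}
Here the kernels $H_j^r(y,z')$ and $F_j^r(z,y)$ are taken with $c=c_j(y)$. Lemma~\ref{lem:alg} permits this pointwise choice.

Let $I$ range over the nonempty intersections of $J$ with blocks. With $j^*$ common to all $j\in I$, put
\[
R_I=D_I(\T_{j^*}-\alpha)P_k,\qquad U_I(z,y')=\sum_{j\in I}\int F_j^1(z,y)\,B_j^{c_j(y)}(y-y')\,dy .
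\]
The last assertion of Lemma~\ref{lem:alg} gives
\begin{equation}\label{block}
H_j^3=B_j^cR_I\quad(j\in I),\qquad\sum_{j\in I}F_j^1H_j^3=U_IR_I .
\end{equation}
Thus a single estimate of the expensive factor $R_I$ can serve a whole block.

\section{Variance analysis in the case $\gamma>1/4$}\label{sec:var}

The kernels above are much smaller, on average over $j$, than the noise of their estimators. We say that a family of right factors $(h_\iota)$ has \textit{amplitude} $A$ at order $k$ if, for every $z'$ and every cell $Q$ of order $k$,
\[
\sum_\iota\frac1{|Q|}\int_Q|h_\iota(y,z')|^2dy\le A^2\rho_k(z_Q-z')^2 .
\]
For left factors $f_\iota(z,y)$ the definition is the same, again with integration in $y$. Up to a constant, it suffices to check the inequality on the cells of some order $n\ge k$. The following lemma is proved in Appendix~\ref{app:prod}.

\begin{lem}\label{lem:prod}
Let $(f_\iota)_{1\le\iota\le n}$ and $(h_\iota)_{1\le\iota\le n}$ have amplitudes $A$ and $A'$ at order $k$. Suppose that $f_\iota\preceq s\rho_k$ and $h_\iota\preceq s'\rho_k$. Then
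\[
\sum_\iota f_\iota h_\iota\preceq C\sqrt n\,(As'+A's)\log^{3/2}(2+\sqrt n\,s/A)\,\rho_k .
\]
\end{lem}

\begin{lem}\label{lem:amp}
At order $k$, the families $(F_j^1)_{j\in J}$, $(H_j^1)_{j\in J}$ and $(U_I)$ have amplitude $C\epsilon N^{-\gamma}$. The families $(F_j^2)$, $(F_j^3)$, $(H_j^2)$, $(H_j^3)$ and $(R_I)$ have amplitude $C\epsilon N^{-2\gamma}\log N$.
\end{lem}

\begin{proof}
Fix a cell $Q$ of order $n=N\vee k$, and use the norms $\|\cdot\|_m$ with centre $z_Q$. On $Q$, the matrix $c=c_j(y)$ depends neither on $y$ nor on $j\in J$. The function $\psi=P_k(\cdot-z')$ satisfies $\|\psi\|_{-2M}\le C\rho_k(z_Q-z')$. By \eqref{small}, $\|\beta\psi\|_{-2M-1}\le C\epsilon N^{-\gamma}\|\psi\|_{-2M}$. With \eqref{square}, this proves the claim for $H^1$.

For $H^2$, $H^3$ and $R$, it suffices to show that
\begin{equation}\label{rem}
\Big(\sum_\iota\|\Theta_\iota(\T_{j_\iota}^c-\beta)\psi\|_{-2M-1}^2\Big)^{1/2}\le C\epsilon N^{-2\gamma}\log N\,\|\psi\|_{-2M}
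\end{equation}
for any family of at most $N$ operators satisfying \eqref{square} and any indices $j_\iota\in[n,2N+3]$.

Let $\beta_0$ be the restriction of $\beta$ to $\{\langle\delta_n(z-z_Q)\rangle\le2^{N/2}\}$, so that $|\beta_0|\le C\epsilon N^{-\gamma}$. Replacing $\beta$ by $\beta_0$ changes $\T_j^c$ by
\[
(1-\beta_0K_j^c)^{-1}(\beta-\beta_0)(1-K_j^c\beta)^{-1}.
\]
This operator and $\beta-\beta_0$ have norm at most $C\epsilon2^{-N/2}$ from $\|\cdot\|_{-2M}$ to $\|\cdot\|_{-2M-1}$. The resulting error in \eqref{rem} is at most $C\epsilon\sqrt N2^{-N/2}\|\psi\|_{-2M}$. We may therefore replace $\T_j^c-\beta$ by $\sum_{r\ge1}\beta_0(K_j^c\beta_0)^r$.

Let $L=2N+4-n$. Take the discrete Fourier expansion $K_j^c=\sum_\nu e^{2\pi\mathrm i\nu j/L}\hat K_\nu$ on $n\le j\le2N+3$, with $-L/2<\nu\le L/2$. Summation by parts and Lemma~\ref{lem:L2} give $\|\hat K_\nu\|\le C/(1+|\nu|)$, so $\sum_\nu\|\hat K_\nu\|\le C\log N$. Insert this expansion in each of the $r$ factors. The index $j_\iota$ then appears only through scalars of modulus one. By Minkowski's inequality and \eqref{square}, the square sum is at most
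\[
C\sum_{r\ge1}(C\epsilon N^{-\gamma})^{r+1}(C\log N)^r\,\|\psi\|_{-2M}.
\]
For small $\epsilon$ this proves \eqref{rem}. The families $F^r$ are treated in the same way after transposition.

It remains to treat $U_I$. Let $U_{I,Q}$ be the part of the integral over $y\in Q$. By the dual form of \eqref{square} and the bound for $F^1$,
\[
\sum_I\|U_{I,Q}(z,\cdot)\|_{2M}^2\le C\sum_{j\in J}\|\mathbf 1_QF_j^1(z,\cdot)\|_{2M}^2\le C\epsilon^2N^{-2\gamma}\rho_k(z-z_Q)^2 .
\]
On a cell $Q'$ of order $n$, the family $(U_{I,Q})_I$ therefore has root mean square at most $C\epsilon N^{-\gamma}\rho_k(z-z_Q)\langle\delta_n(z_Q-z_{Q'})\rangle^{-2M}$. The sum of these bounds over $Q$ is at most $C\epsilon N^{-\gamma}\rho_k(z-z_{Q'})$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:core}
Under Assumption~\ref{ass:loc} with $\gamma>1/4$ and $\epsilon$ small enough,
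\begin{equation}\label{core}
P_k\T_jP_l\preceq C\sqrt\epsilon\,\rho_{k\wedge l}\qquad\text{for all }j\ge0\text{ and }1\le k,l\le j+4 .
\end{equation}
\end{prop}

\begin{proof}
Put $S=\sqrt\epsilon$. We construct mutually recursive procedures for the kernels
\[
\Gamma_j=P_{j+4}\T_jP_{j+4},\qquad Y_j=B_j^c(\T_j^c-\T_{j^*}^c)P_{j-3},\qquad Y_j'=P_{j-3}(\T_{j+1}^c-\T_{j^*}^c)A_j^c .
\]
Here $j\ge0$ for $\Gamma_j$. For $Y_j$ and $Y_j'$ we take $j\ge7$ and $c=c_j(y)$ as before.

\smallskip\noindent\textit{1. Bounds on the exact values.}
Use the norms with $n=j$ and centre $y$. By Lemma~\ref{lem:L2}, $\|(P_{j+4}\T_j)(y,\cdot)\|_M\le C\epsilon2^{j(d+2)}$. For $i\ge j$, write $B_j^c\T_i^c=(B_j^c\beta)(1-K_i^c\beta)^{-1}$ and use \eqref{small}. This gives
\begin{equation}\label{row}
\|(B_j^c\T_i^c)(y,\cdot)\|_M\le C\epsilon j^{-\gamma}2^{j(d+2)} .
\end{equation}
The Cauchy--Schwarz inequality now yields
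\begin{equation}\label{apriori}
|\Gamma_j|\le C\epsilon\rho_j,\qquad|Y_j|+|Y_j'|\le C\epsilon j^{-\gamma}\rho_j .
\end{equation}
The first of these bounds uses only $|\alpha|\le\epsilon$.

\smallskip\noindent\textit{2. The subroutines.}
In steps 2 to 4 we suppose that unbiased subroutines are available, with root mean square at most
\begin{equation}\label{hyp}
S\rho_j\ \text{ for }\Gamma_j,\qquad Sj^{-1/4}\rho_j\ \text{ for }Y_j\text{ and }Y_j'.
\end{equation}
A call to one of them is counted as one operation. Composing $\Gamma_j$ with explicit multipliers and using \eqref{refreeze}, we obtain
\begin{equation}\label{test}
P_k\T_j^cP_l\preceq CS\rho_{k\wedge l}\qquad(1\le k,l\le j+4,\ |c|\le\epsilon).
\end{equation}

\smallskip\noindent\textit{3. An interval $J\subset[N,2N)$ that meets $q$ blocks.}
We claim that
\begin{equation}\label{gen}
\sum_{j\in J}F_{k,j}H_{j,k}\preceq CS^2\sqrt q\,N^{-\gamma}\log^{3/2}N\;\rho_k .
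\end{equation}
The following table lists the amplitudes from Lemma~\ref{lem:amp} and the bounds $s$ for which each kernel is $\preceq s\rho_k$. We put $A=SN^{-\gamma}$, omit constant factors, and use $\gamma>1/4$.
\[
\begin{array}{c|cccc}
&F^1,H^1&F^2,H^2&F^3,H^3,R&U\\\hline
\text{amplitude}&A&AN^{-1/4}&AN^{-1/4}&A\\
s&SN^{-1/4}&SN^{-1/4}&S&SN^{1/4}
\end{array}
\]
In the last row, the first entry follows from \eqref{symb} and \eqref{small}. The second follows from \eqref{hyp}, since $H_j^2$ is $Y_j$ or $Y_jP_k$, and similarly for $F_j^2$. The third follows from \eqref{test}, \eqref{block} and the transposed form of \eqref{block}. The fourth follows from the first, since $|I|\le\lceil\sqrt N\rceil$.

We apply Lemma~\ref{lem:prod}, noting that $\sqrt{|J|}\le C\sqrt q\,N^{1/4}$. Up to the factor $C\log^{3/2}N\,\rho_k$, it gives the following bounds for $\sum_jF_j^rH_j^{r'}$:
\begin{itemize}
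\item $\sqrt q\,N^{1/4}\cdot A\cdot SN^{-1/4}$ if $r,r'\in\{1,2\}$;
\item $\sqrt q\,N^{1/4}\cdot AN^{-1/4}\cdot S$ if $r,r'\in\{2,3\}$;
\item $\sqrt q\,(A\cdot S+AN^{-1/4}\cdot SN^{1/4})$ if $(r,r')=(1,3)$, because this sum equals $\sum_IU_IR_I$, which has only $q$ terms.
\end{itemize}
The case $(3,1)$ is symmetric to the last one. Each bound is at most $2\sqrt q\,AS$, which proves \eqref{gen}.

\smallskip\noindent\textit{4. New procedures for $\Gamma_j$, $Y_j$ and $Y_j'$.}
Use \eqref{series} with $k=j+4$. The first term is $\preceq CS^2\rho_j$. By \eqref{test}, so is each of the seven terms with $i<k+3$. Group the other terms by generations and apply \eqref{gen} with $q\le2\sqrt N$. The numbers $N^{1/4-\gamma}\log^{3/2}N$, for $N$ a power of $2$, are dominated by a convergent geometric series. Hence $\Gamma_j\preceq CS^2\rho_j$.

Next, \eqref{ric} gives
\[
Y_j=\sum_{i=j}^{j^*-1}(B_j^c\T_{i+1}^cA_i^c)\,H_{i,j-3}.
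\]
For $i\le j+5$, both factors are $\preceq CS\rho_j$ by \eqref{test}. Both have amplitude $CSj^{-\gamma}$, by \eqref{row} and Lemma~\ref{lem:amp}. To these terms we apply Lemma~\ref{lem:prod} with $n=1$. For $i\ge j+6$, the term equals $B_j^cF_{k,i}H_{i,k}P_{j-3}$ with $k=j+3$. These indices lie in at most four blocks, and to each block we apply \eqref{gen} with $q=1$. Altogether $Y_j\preceq CS^2j^{-\gamma}\log^{3/2}j\,\rho_j$, and so $Y_j\preceq CS^2j^{-1/4}\rho_j$. The same argument applies to $Y_j'=\sum_{i=j+1}^{j^*-1}F_{j-3,i}(B_i^c\T_i^cA_j^c)$.

\smallskip\noindent\textit{5. Closing the recursion.}
Thin the procedures of step 4 with probability $1/20$. Each of them then makes at most $1/2$ calls on average. If $S$ is small, their outputs satisfy \eqref{hyp}. The calls that are made do not depend on the values returned by other calls; this is also true within Lemma~\ref{lem:prod}.

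Now let these procedures call themselves. The mean number of calls at depth $n$ is at most $2^{-n}$. So the recursion stops, with bounded mean cost, and returns some $Z$. Let $Z_n$ be the output obtained when the calls at depth $n$ are answered by the exact values. These values satisfy \eqref{hyp}, by \eqref{apriori}. By induction on $n$, the variable $Z_n$ is unbiased and satisfies \eqref{hyp}. Since $\PP(Z_n\ne Z)\le2^{-n}$, Fatou's lemma and uniform integrability give the same two properties for $Z$. The argument for \eqref{test}, with $c=0$, now proves \eqref{core}.
\end{proof}

\section{Estimators for the diffusion}\label{sec:est}

Put $\eta=\theta/16$ and $w(z)=1+|t|^{4\eta-1}$. All functions in this section are evaluated on $\{t\ne0\}$. We write $\Psi\in\mathcal H(s)$ if
\[
\Psi(z)\preceq s\,w(z)\qquad\text{and}\qquad\Psi(z)-\Psi(z')\preceq s\,|z-z'|^{4\eta}\big(w(z)+w(z')\big).
\]

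\subsection{Source terms that are not band limited}

We first note that
\begin{equation}\label{weight}
F\preceq s\rho_j,\quad\Psi\preceq s'w\qquad\Longrightarrow\qquad F\Psi\preceq Css'w .
\end{equation}
Indeed, $w(z')\le Cw(z)$ if $|t'|\ge|t|/2$. If $|t'|<|t|/2$, the time marginal of $\rho_j(z-\cdot)$ at $t'$ is at most $C/|t|$. Therefore $\rho_j(z-z')w(z')\le Cw(z)(\rho_j(z-z')+q(z'))$, where $q$ is the following law. Draw $t'$ with density proportional to $|t'|^{4\eta-1}$ on $|t'|<|t|/2$, then draw $x'$ from the conditional law of $\rho_j(z-\cdot)$, which is a Student law. The mixing rule gives \eqref{weight}.

\begin{lem}\label{lem:rough}
Under the assumptions of Proposition~\ref{prop:core}, with $\epsilon$ small enough in terms of $\theta$, every $\Psi\in\mathcal H(s)$ satisfies
\[
\Delta_m\T_0\Delta_n\Psi\preceq Cs\,2^{3\eta m-\eta n}w\qquad(m,n\ge0).
\]
\end{lem}

\begin{proof}
Fix $l\ge1$ and put $\Xi_j=P_{j+3}\T_jP_l$ for $0\le j\le l$. By \eqref{ric},
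\[
\Xi_j=P_{j+3}\T_lP_l+\sum_{i=j}^{l-1}(P_{j+3}\T_iA_i)\,\Xi_{i+1}.
\]
Suppose that $\Xi_i\preceq2^{\eta(l-i)}\rho_i$ for $i>j$. Then \eqref{core} and geometric summation give $\Xi_j\preceq C\sqrt\epsilon\,2^{\eta(l-j)}\rho_j$. For small $\epsilon$, downward induction therefore shows that $\Xi_j\preceq2^{\eta(l-j)}\rho_j$ for all $j$. The same bound holds for $\Xi_j'=P_l\T_jP_{j+3}$. Moreover,
\[
P_l\T_0P_l=P_l\T_lP_l+\sum_{j<l}\Xi_j'A_j\Xi_{j+1}.
\]
By \eqref{weight}, $f\preceq s'w$ thus implies $P_l\T_0P_lf\preceq Cs'2^{3\eta l}w$.

For $n\ge1$ the kernel of $\Delta_n$ has integral zero, so $\Delta_n\Psi(z)=\int\Delta_n(z-z')(\Psi(z')-\Psi(z))\,dz'$. It follows that $\Delta_n\Psi\preceq Cs2^{-4\eta n}w$, and this is also true for $n=0$. To conclude, write $\Delta_m\T_0\Delta_n=\Delta_mP_l\T_0P_l\Delta_n$ with $l=(m\vee n)+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}.1}\label{sec:global}

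We use two classical facts, with $p=d+3$.
\begin{itemize}
\item For a constant elliptic matrix $\bar a$, the operator $1-\partial_t-\frac12\bar a:D^2$ is an isomorphism from $W^{1,2}_p(\R^{1+d})$ onto $L^p$ \cite{Kry2}. The kernel of its inverse and the derivatives of this kernel decay exponentially at infinity. So the estimate persists with polynomial weights.
\item It\^o's formula for $X$ holds for compactly supported functions in $W^{1,2}_p$ \cite[Section 2.10]{Kry1}.
\end{itemize}

\noindent\textit{1. Scaling.}
Extend $a,b$ to all times by keeping them constant in $t$ outside $[0,T]$. Change variables by $(t,x)\mapsto(T+ht,\sqrt h\,x)$ with $h\le1$, keeping the same letters for the new data. The process now starts from a point $z_0$ at time $t_0=-T/h$, and the terminal time is $0$. We have $|b|\le\Lambda\sqrt h$, and the coefficients have modulus $\Lambda\omega_\gamma(\sqrt h\,r)$.

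Put $\cc=(\frac12a,b,1)$ and $\mathbf Dv=(D^2v,Dv,0)$, so that $\mathcal L=\cc\cdot\mathbf D$. Put also
\[
\mathcal R(f)=\E\int_{t_0}^\infty e^{t_0-t}f(t,X_t)\,dt,
\]
and note that $\mathcal R(w)<\infty$. For $t<0$, let $\tilde g(t,x)=\E g(x+W_{|t|})$. It\^o's formula gives
\begin{equation}\label{ito}
u=\tilde g(z_0)+e^{-t_0}\mathcal R(\cc\cdot\Psi_0),\qquad\Psi_0=e^t\mathbf 1_{t<0}\big(D^2\tilde g,\ D\tilde g,\ -\tfrac12\mathrm{tr}D^2\tilde g\big).
\end{equation}

Each derivative of $\tilde g$ is the expectation of $g(x+W_{|t|})-g(x)$ times an explicit Hermite weight. Hence $\Psi_0\preceq C|t|^{8\eta-1}$ and $\nabla_z\Psi_0\preceq C|t|^{8\eta-2}$. If $|z-z'|\le|t|/2$, we estimate $\Psi_0(z)-\Psi_0(z')$ from the gradient at a uniform point of the segment. Otherwise $|t|,|t'|\le3|z-z'|$, and we estimate the two terms separately. This shows that $\Psi_0\in\mathcal H(C)$.

\smallskip\noindent\textit{2. Local problems.}
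Fix $\gamma'\in(1/4,\gamma)$. We choose first $\epsilon$, then a radius $L\ge1$, and finally $h$. For $y\in\R^{1+d}$, let $\pi_y$ be the projection onto the closed ball $B(y,L)$. Set
\[
\cc_y=\cc\circ\pi_y,\qquad\bar\cc_y=(\tfrac12a(y),0,1),\qquad G_y=\big(1-\partial_t-\tfrac12a(y):D^2\big)^{-1}.
\]
Consider the row $\alpha=(\cc_y-\bar\cc_y,\ \epsilon'\cc_y)$ and the column $K=(\mathbf DG_y,0)$, padded with zeros to square matrices. Here $\epsilon'$ is a small fixed multiple of $\epsilon$. We have
\[
|\cc_y(z)-\cc_y(z')|\le C\,\omega_{\gamma-\gamma'}(2L\sqrt h)\,\omega_{\gamma'}(|z-z'|).
\]
So, for $h$ small, Assumption~\ref{ass:loc} holds with exponent $\gamma'$, uniformly in $y$.

For bounded $\Psi$, let $V_y\Psi=G_y\T_0(0,\Psi/\epsilon')$. If $\epsilon$ is small, the series for $\T_0$ also converges in $L^p(\langle z\rangle^{-pM}dz)$. Therefore $V_y\Psi\in W^{1,2}_{p,\mathrm{loc}}$, and the definition of $\T_0$ gives
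\begin{equation}\label{locPDE}
(1-\partial_t-\cc_y\cdot\mathbf D)V_y\Psi=\cc_y\cdot\Psi .
\end{equation}
For $\Psi\in\mathcal H(s)$, each $\Delta_n\Psi$ is bounded, and we put
\[
v_y=\sum_nV_y\Delta_n\Psi=\sum_{m,n}G_yB_m\,\Delta_m\T_0\Delta_n(0,\Psi/\epsilon').
\]
For fixed $n$, the sum over $m$ converges in $W^{1,2}_{p,\mathrm{loc}}$. It thus converges locally uniformly, together with its spatial gradient.

By \eqref{symb}, $G_yB_m$ and $DG_yB_m$ are $\preceq C2^{-m}\rho_m$. If $4^m|z-z'|\le1$, taking the difference between the points $z$ and $z'$ gains a factor $C4^m|z-z'|$ in the symbol. We have $\min(1,4^m|z-z'|)\le2^{8\eta m}|z-z'|^{4\eta}$ and $11\eta<1$. So Lemma~\ref{lem:rough} and \eqref{weight} give geometric bounds in both $m$ and $n$, and
\begin{equation}\label{vy}
v_y,\ Dv_y\in\mathcal H(Cs).
\end{equation}
The constant here depends on $\epsilon$, but not on $y$, $L$ or $h$.

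\smallskip\noindent\textit{3. Patching.}
Let $\varphi$ be an explicit smooth probability density supported in the unit ball, and let $\varphi_y(z)=L^{-d-1}\varphi((z-y)/L)$. Define
\[
V\Psi=\int\varphi_yv_y\,dy,\qquad\mathcal E\Psi=\int\big(v_yD^2\varphi_y+2D\varphi_y\otimes Dv_y,\ v_yD\varphi_y,\ v_y\partial_t\varphi_y\big)\,dy .
\]
The derivatives of $\varphi_y$ of orders one to three are $O(L^{-d-2})$. At two given points $z,z'$, only $y\in B(z,L)\cup B(z',L)$ contributes. Hence \eqref{vy} gives $V\Psi\preceq Csw$ and $\mathcal E\Psi\in\mathcal H(Cs/L)$. Choose $L$ so that $\mathcal E$ maps $\mathcal H(s)$ into $\mathcal H(s/2)$.

For $f=\varphi_yV_y\Delta_n\Psi$, It\^o's formula reads $f(z_0)=\mathcal R((1-\partial_t-\mathcal L)f)$. We use \eqref{locPDE} and the fact that $\cc_y=\cc$ on the support of $\varphi_y$. We then sum over $n$ and integrate over $y$, by dominated convergence. The result is
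\[
\mathcal R(\cc\cdot\Psi)=V\Psi(z_0)+\mathcal R(\cc\cdot\mathcal E\Psi).
\]
Iterating this identity in \eqref{ito} gives
\begin{equation}\label{final}
u=\tilde g(z_0)+e^{-t_0}\sum_{n\ge0}V\mathcal E^n\Psi_0(z_0).
\end{equation}
The $n$-th term is $\preceq C2^{-n}$, and $\tilde g(z_0)\preceq C$. Hence $u\preceq C$, and the algorithm returns the real part of this estimator.\qed

\subsection{Proof of Theorem~\ref{thm:rate}.1}

We deduce this case from the previous one by an argument in the spirit of complex interpolation. We use the elementary bound
\begin{equation}\label{lac}
\sum_{j\ge0}2^{-\gamma j}\min(1,B^{2^j}r)\le C_{B,\gamma}\,\omega_\gamma(r)\qquad(B>1).
\end{equation}
It is obtained by splitting the sum where $B^{2^j}$ exceeds $r^{-1/2}$.

Take $0<\gamma_1<\gamma\le1/4<\gamma'<\gamma_2$. In Section~\ref{sec:global}, keep $\bar\cc_y$ and $G_y$, but replace $\cc_y$ by $\cc'\circ\pi_y$. Here $\cc'$ is any continuous complex field with $\|\cc'-\cc\|_\infty<\epsilon/4$. Let $\Phi(\cc')$ be the resulting right-hand side of \eqref{final}.

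For small $h$ we have $|\alpha|\le\epsilon$. The first bound in \eqref{apriori} requires nothing more, and it gives \eqref{core} as a bound on absolute values. All the subsequent estimates therefore hold as bounds on absolute values. We choose $\epsilon$ and $L$ to suit both versions of these estimates. Then the series and integrals that define $\Phi$ converge uniformly in $\cc'$. So $\Phi$ is bounded and holomorphic, and $\Phi(\cc)=u$. Suppose in addition that, before scaling, $\cc'$ has modulus $C\omega_{\gamma_2}$. For $h$ small enough, the construction of Section~\ref{sec:global} then gives $\Phi(\cc')\preceq C$, where an evaluation of $\cc'$ counts as one operation.

In the original variables, let $\cc^{(j)}$ be the multilinear interpolant of $\cc$ on the grid of mesh $2^{-2^j}$. Then $\|\cc^{(j)}-\cc\|_\infty\le C2^{-\gamma j}$, and $\cc^{(j)}-\cc^{(j-1)}$ has Lipschitz constant at most $C2^{-\gamma j}2^{2^j}$. For $n\le\infty$ and complex $\lambda$ with $|\lambda|\le2^{\gamma-\gamma_1}$, set
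\[
\cc^{\lambda,n}=\cc^{(j_0)}+\sum_{l=1}^n\lambda^l\big(\cc^{(j_0+l)}-\cc^{(j_0+l-1)}\big).
\]
We fix $j_0$, before choosing $h$, so that all these fields lie within $\epsilon/8$ of $\cc$. Expand $\Phi(\cc^{\lambda,\infty})=\sum_nu_n\lambda^n$. Taking $\lambda=1$ and using Cauchy's estimate, we get
\[
u=\sum_nu_n,\qquad|u_n|\le C2^{-(\gamma-\gamma_1)n}.
\]

Since $\cc^{\lambda,\infty}-\cc^{\lambda,n}=O(\lambda^{n+1})$, the number $u_n$ is also the $n$-th Taylor coefficient of $\Phi(\cc^{\lambda,n})$. It is thus the mean of $\lambda^{-n}\Phi(\cc^{\lambda,n})$ over the circle $|\lambda|=2^{\gamma-\gamma_2}$. On this circle, $\cc^{\lambda,n}$ has modulus $C\omega_{\gamma_2}$ by \eqref{lac}, and it can be evaluated at cost $C(n+1)$. So $u_n$ has an unbiased estimator with mean cost $C(n+1)$ and second moment $C4^{(\gamma_2-\gamma)n}$. The average $Z_n$ of $\lceil4^{\gamma_2n}\rceil$ copies satisfies $\E|Z_n|^2\le C4^{-(\gamma-\gamma_1)n}$.

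Draw $n$ with probability $q_n$ proportional to $2^{-(2\gamma_2+\gamma_1)n}$, and return $\mathrm{Re}\,Z_n/q_n$. This estimator is unbiased and has bounded mean cost. Its $p$-th absolute moment is at most
\[
C\sum_n2^{[(p-1)(2\gamma_2+\gamma_1)-p(\gamma-\gamma_1)]n}.
\]
Since $(p-1)/2<p\gamma$, the sum is finite for $\gamma_1$ close to $0$ and $\gamma_2$ close to $1/4$.\qed

\section{Lower bound for adaptive algorithms}\label{sec:low}

The notation introduced in Sections \ref{sec:rep} to \ref{sec:est} is no longer in force. It suffices to treat $d=1$, since independent Brownian coordinates can be added. We take $b=0$, $g(x)=(1+(x-x_0)^2)^{1/2}$ and $a=1+\alpha^0+\alpha$.

Fix $0\le t_1<t_2\le T$ and a cell $Q_0$ whose closure lies in $(t_1,t_2)\times\R$. The function $\alpha$ will be random and supported in $Q_0$. The function $\alpha^0$ is fixed, smooth, compactly supported in $\{t<t_1\}$, and bounded by $1/2$. It is needed only for Theorem~\ref{thm:var}.2. Constants in this section may depend on $t_1$, $Q_0$ and $\alpha^0$.

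\subsection{A random coefficient}

The cells contained in $Q_0$ form a tree in which each cell has eight children. When a cell $R$ is rescaled to $[0,1)^2$, we single out its two children
\[
U_R=[0,\tfrac14)\times[0,\tfrac12),\qquad V_R=[\tfrac34,1)\times[0,\tfrac12).
\]
For $j\ge1$, put $N=2^j$ and $\eta=N^{-1/2}$. The \textit{roots} of layer $j$ are the cells at depth $N$, and its \textit{leaves} are the cells at depth $2N$.

Each root $Q$ has a \textit{type} $s_Q=\pm1$. Give independent uniform signs $w_R$ to the cells $R\subset Q$ with depth in $[N,2N)$. For a leaf $i\subset Q$, put
\[
\mu_i=\eta\sum_Rw_R\big(\mathbf 1_{i\subset U_R}+s_Q\mathbf 1_{i\subset V_R}\big).
\]
Given the type and the signs, draw independent variables $y_i=\pm1$ with means $\tanh\mu_i$. Different roots, in the same layer or not, are treated independently. Let $\varphi_i$ be a rescaled copy of a fixed smooth bump, supported inside $i$, with $0\le\varphi_i\le1$ and $\int\varphi_i\ge|i|/2$. For a budget $n$, set
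\begin{equation}\label{alpha}
\mathcal J_n=\{j:\ 2\log_2n\le2^j\le n\},\qquad\alpha=\epsilon\sum_{j\in\mathcal J_n}2^{-\gamma j}\sum_{\text{leaves $i$ of layer }j}y_i\varphi_i .
\end{equation}
Then $|\alpha|\le C\epsilon$. By \eqref{lac}, $\alpha$ has modulus $C\epsilon\,\omega_\gamma$.

The type of a root is hard to learn. This is the content of the next lemma, which is proved in Appendix~\ref{app:info}.

\begin{lem}\label{lem:info}
Consider a deterministic adaptive strategy that reads the values $y_i$ at $\nu$ distinct leaves of one root, where $1\le\nu\le N$ and $\nu$ may depend on the values read. Let $P^\pm$ be the laws of the record of its readings under the two types. Their Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(P^+\|P^-)\le C\,\frac{\log^2N}{N}\,\E^+[\nu].
\]
\end{lem}

\begin{prop}\label{prop:low}
Fix $\epsilon>0$ small enough, and let $n$ be large. Suppose that an algorithm uses on average at most $n$ evaluations for each $\alpha$ of the form \eqref{alpha}. Then, for one of these $\alpha$,
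\[
\E|Z-u|\ge C^{-1}n^{-1/2}\sum_{j\in\mathcal J_n}j^{-1}2^{j(1/2-2\gamma)} .
\]
\end{prop}

\begin{proof}
Let $p_j=c_1j^{-1}(2^j/n)^{1/2}$, where $c_1\le1/2$ is a small constant. For $\tau\in[0,1]$, let $\PP_\tau$ be the prior under which each root of layer $j$ has type $+1$ with probability $(1+\tau p_j)/2$.

\smallskip\noindent\textit{1. A formula for $u$.}
Let $\phi(t,\cdot)$ be the density of $X_{t_1}+W_t-W_{t_1}$, and let $\psi(t,x)=\frac12\E g''(x+W_{T-t})$. Neither function depends on $\alpha$, and both lie between positive constants on $Q_0$. Let $K$ be the singular integral operator on $Q_0$ with kernel $\frac12\mathsf p_{t'-t}''(x'-x)\mathbf 1_{t'>t}$, where $\mathsf p$ is the heat kernel. By the parabolic Calder\'on--Zygmund estimate \cite{Kry2}, $K$ is bounded on $L^2$ and on $L^4$. Since $\alpha$ is smooth, Duhamel's formula for the backward equation gives
\[
u(\alpha)=u(0)+\langle\phi,\alpha(1-K\alpha)^{-1}\psi\rangle,
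\]
where the bracket is the scalar product of $L^2(Q_0)$.

\smallskip\noindent\textit{2. The effect of one root.}
Let $Q$ be a root of layer $j$. Let $\beta$ be its contribution to \eqref{alpha}, and put $\alpha'=\alpha-\beta$, which is independent of $(\beta,s_Q)$. Define $\psi^\alpha=(1-K\alpha)^{-1}\psi$, $\psi'=(1-K\alpha')^{-1}\psi$ and $\phi'=(1-K^*\alpha')^{-1}\phi$. The resolvent identity gives
\begin{equation}\label{one}
u(\alpha)-u(\alpha')=\langle\phi',\beta\psi^\alpha\rangle,\qquad\psi^\alpha=\psi'+(1-K\alpha)^{-1}K\beta\psi' .
\end{equation}
Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$. It follows that
\[
\big|u(\alpha)-u(\alpha')-\langle\phi',\beta\psi'\rangle-\langle\phi,\beta K\beta\psi\rangle\big|\le C\epsilon^24^{-\gamma j}r_Q,
\]
where
\[
r_Q=\epsilon\|\phi'\|_Q\|\psi'\|_Q+\|\phi'-\phi\|_Q\|\psi'\|_Q+\|\phi\|_Q\|\psi'-\psi\|_Q
\]
depends only on $\alpha'$.

By \eqref{one}, $\|\psi'-\psi^\alpha\|_Q\le C\epsilon\|\psi^\alpha\|_Q$. Also $\|\psi^\alpha-\psi\|_{Q_0}\le C\epsilon$. Hence $\sum_Q\|\psi'-\psi\|_Q^2\le C\epsilon^2$, where the sum is over the roots of layer $j$. The same holds for $\phi$, and therefore $\sum_Qr_Q\le C\epsilon$. The term $\langle\phi',\beta\psi'\rangle$ has mean zero under both types, because $\E y_i=0$.

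For the quadratic term, compare $\E[y_iy_{i'}]$ under the two types. Suppose first that no cell $R$ has one of the two leaves in $U_R$ and the other in $V_R$. Changing the sign of suitable $w_R$ then shows that $(\mu_i,\mu_{i'})$ has the same law under both types. Suppose next that $i\subset U_R$ and $i'\subset V_R$. The same change of signs at the other cells gives
\[
\E^+[y_iy_{i'}]-\E^-[y_iy_{i'}]=\tfrac12\E^+[f(\tilde\mu_i)f(\tilde\mu_{i'})],\qquad f(x)=\tanh(x+\eta)-\tanh(x-\eta),
\]
where $\tilde\mu$ is $\mu$ without the term of $R$. Since $\E\tilde\mu^2\le1$, both arguments lie in $[-2,2]$ with probability at least $1/2$. As $f>0$, the difference is at least $1/(CN)$.

The kernel of $K$ is at most $-1/(C|R|)$ on $U_R\times V_R$, and it vanishes on $V_R\times U_R$. The areas of the cells $R$ add up to $N|Q|$. Thus
\[
(\E^+-\E^-)\langle\phi,\beta K\beta\psi\rangle\le-C^{-1}\epsilon^24^{-\gamma j}|Q| .
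\]

\smallskip\noindent\textit{3. Separation of the priors.}
We have
\[
\frac d{d\tau}\E_\tau u=\sum_j\frac{p_j}2\sum_Q\big(\E_\tau[u\,|\,s_Q=1]-\E_\tau[u\,|\,s_Q=-1]\big).
\]
By step 2, the inner sum is at most $\epsilon^24^{-\gamma j}(-C^{-1}+C\epsilon)$. Fix $\epsilon$ small, and let the constants depend on it from now on. Then
\begin{equation}\label{gap}
\mathsf g:=\E_0u-\E_1u\ge C^{-1}\sum_{j\in\mathcal J_n}p_j4^{-\gamma j}.
\end{equation}
The $L^4$ bound gives $\|\psi^\alpha\|_Q^2\le C|Q|^{1/2}$. So the Efron--Stein inequality and \eqref{one} yield
\[
\mathrm{Var}_\tau(u)\le C\sum_j\sum_Q\E_\tau\big[\|\phi'\|_Q^2\|\psi^\alpha\|_Q^2\big]\le C\sum_{j\in\mathcal J_n}8^{-2^j/2}\le Cn^{-3}=o(\mathsf g^2).
\]

\smallskip\noindent\textit{4. The algorithm cannot tell the priors apart.}
At each evaluation, reveal $y_i$ for the leaf of each layer that contains the point. This determines the value of $a$. Condition on the internal randomness of the algorithm. Let $\nu_Q$ be the number of distinct leaves read in the root $Q$. The leaves of layer $j$ are the roots of layer $j+1$. Hence $\sum_j\sum_Q(\nu_Q-1)^+$ telescopes, and it is at most the number of evaluations.

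The likelihood ratio of the record under $\PP_1$ with respect to $\PP_0$ is $\prod_{j,Q}(1+p_jm_Q)$, where $m_Q$ is the posterior mean of $s_Q$ under $\PP_0$. We have $\E_0m_Q=0$, and $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. So the divergence between the two laws of the record satisfies
\[
\mathrm{KL}\le\sum_jp_j^2\sum_Q\E_0m_Q^2 .
\]

Fix $Q$ and condition also on the values $y_i$ belonging to all other roots. The algorithm becomes a deterministic strategy in $Q$. If it never reads two leaves, then $m_Q=0$. Otherwise it reads a second leaf with probability at least $1/2$, because the first value is a uniform sign. In that case $\E_0\nu_Q\le3\E_0(\nu_Q-1)^+$. Let $P^\pm$ be the laws of the record stopped after $N$ leaves. Then
\[
\E_0m_Q^2\le\PP_0(\nu_Q>N)+\frac12\sum\frac{(P^+-P^-)^2}{P^++P^-}.
\]
The last term is at most $\sum(\sqrt{P^+}-\sqrt{P^-})^2\le\mathrm{KL}(P^+\|P^-)$. Markov's inequality, Lemma~\ref{lem:info} and $\E^+\nu_Q\le2\E_0\nu_Q$ now give
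\[
\E_0m_Q^2\le Cj^22^{-j}\,\E_0(\nu_Q-1)^+ .
\]
Summing and removing the conditioning, we obtain $\mathrm{KL}\le Cc_1^2$.

For small $c_1$, Pinsker's inequality shows that the laws of $Z$ under $\PP_0$ and $\PP_1$ are within $1/2$ in total variation. Under one of the priors, $Z$ therefore differs from the prior mean of $u$ by at least $\mathsf g/2$ with probability at least $1/4$. By step 3, $u$ is within $\mathsf g/4$ of that mean with probability $1-o(1)$. Under this prior $\E|Z-u|\ge\mathsf g/20$, and \eqref{gap} concludes.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}.2]
For the upper bounds, average independent copies of the estimators of Section~\ref{sec:est}. Use the inequality $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$, which holds for independent centred variables and $1\le p\le2$ \cite{vBE}. The error is $O(n^{-(1-1/p)})$. If $\gamma>1/4$, take $p=2$. Otherwise let $p$ tend to $1/(1-2\gamma)$.

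For the lower bounds, apply Proposition~\ref{prop:low} with $\alpha^0=0$. If $\gamma<1/4$, the largest $j$ gives $e_n\ge C^{-1}n^{-2\gamma}/\log n$. If $\gamma>1/4$, the smallest $j$ gives $e_n\ge n^{-1/2-o(1)}$. If $\gamma=1/4$, the sum is $\sum_{j\in\mathcal J_n}1/j\sim\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}.2]
For $l\ge1$, carry out the construction above in the time interval $(T-2^{1-l}T,\,T-2^{-l}T)$. Let $\mathcal A_l$ be the set of functions \eqref{alpha}, for all $n$ and all rational $\epsilon\ge0$, that are bounded by $2^{-l-1}$ and have modulus $2^{-l}\omega_\gamma$. This set is countable, and we give it the discrete topology. Each point of the complete metrizable space $\prod_l\mathcal A_l$ defines an admissible coefficient $a=1+\sum_l\alpha_l$.

Suppose that an algorithm is unbiased, with $\E[Z^2+\mathrm{cost}]<\infty$, for each of these coefficients. A run that terminates depends on finitely many coordinates $\alpha_l$. By Fatou's lemma, $\E[Z^2+\mathrm{cost}]$ is therefore lower semicontinuous. By Baire's theorem, it is bounded on a set obtained by fixing $\alpha_1,\dots,\alpha_{l-1}$ for some $l$.

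Let $\alpha^0$ be the sum of these fixed functions. Averaging copies of $Z$ gives error $O(n^{-1/2})$ at mean cost $n$, uniformly over $a=1+\alpha^0+\alpha$ with $\alpha\in\mathcal A_l$. This contradicts Proposition~\ref{prop:low}, because the sum that appears there tends to infinity when $\gamma\le1/4$.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:prod}}\label{app:prod}

By treating real and imaginary parts of entries separately, we may suppose that the kernels are real scalars. Fix $z,z'$. Draw $\iota$ uniformly, and draw $y$ from the density $q(y)=\frac12(\rho_k(z-y)+\rho_k(y-z'))$. Put
\[
F=\frac{f_\iota(z,y)}{s\rho_k(z-y)},\qquad H=\frac{h_\iota(y,z')}{s'\rho_k(y-z')},\qquad\lambda=\frac{\rho_k(z-y)\rho_k(y-z')}{q(y)\rho_k(z-z')}.
\]
The quantity to be estimated is $nss'\rho_k(z-z')\,\E[\lambda FH]$, and $\lambda\le C$ by \eqref{conv}. Given $(\iota,y)$, we have unbiased estimators of $F$ and $H$ with second moments at most $1$. In particular, $|F|,|H|\le1$.

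Let $\delta=\min\{1/2,\ n^{-1/2}(A/s+A'/s')\}$. The density $q$ varies by a bounded factor on each cell of order $k$. So the amplitude bounds give $\E[F^2+H^2]\le C\delta^2$. It remains to prove that
\begin{equation}\label{goal}
\E[\lambda FH]\preceq C\delta L^{3/2},\qquad L=\lceil\log_2(1/\delta)\rceil .
\end{equation}

For $1\le l\le L$, take the median of $CL$ independent averages, each of $4^{l+1}$ estimates of $F$. By the inequalities of Chebyshev and Hoeffding, this median is within $2^{-l}$ of $F$ with conditional probability at least $1-\delta^4$. Apply to it the soft threshold $x\mapsto\mathrm{sign}(x)(|x|-2^{-l})^+$, truncate to $[-1,1]$, and call the result $F_l$. On the event just described, $|F_l|\le|F|$ and $|F_l-F|\le2^{1-l}$. Define $H_l$ in the same way. Outside an event of probability $2\delta^4$, we have $|F_lH_l-FH|\le2^{1-l}(|F|+|H|)$. Since $2^{-l}\ge\delta/2$, it follows that
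\begin{equation}\label{level}
\E|F_lH_l-FH|^2\le C4^{-l}\delta^2 .
\end{equation}

Put $F_0=H_0=0$. Let $F_{L+1}$ and $H_{L+1}$ be plain averages of $4^L$ estimates, independent given $(\iota,y)$. Then \eqref{level} also holds for $l=0$. It holds for $l=L+1$ as well, since the left-hand side is then at most $4^{-L}\E[F^2+H^2]+16^{-L}$. The product $F_{L+1}H_{L+1}$ is conditionally unbiased, so
\[
\E[\lambda FH]=\sum_{l=1}^{L+1}\E\big[\lambda(F_lH_l-F_{l-1}H_{l-1})\big].
\]
The $l$-th variable has second moment at most $C4^{-l}\delta^2$ and mean cost at most $C4^lL$, the medians being found by linear time selection. By thinning, each term is $\preceq C\delta\sqrt L$. Summing the $L+1$ terms proves \eqref{goal}.\qed

\section{Appendix: Proof of Lemma~\ref{lem:info}}\label{app:info}

All expectations are taken under type $+1$. Number the leaves $1,\dots,\nu$ in the order in which they are read, and put $\xi_t=y_t-\tanh\mu_t$. Given the signs $w$, the $\xi_t$ are martingale differences bounded by $2$. For a cell $R$, let $n_t(R)$ be the number of the first $t$ leaves that lie in $R$, and let $S_t(R)$ be the sum of the corresponding $\xi_i$.

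\smallskip\noindent\textit{1. Marks.}
Each cell $R$ carries a mark on one of $U_R,V_R$, initially on $V_R$. Once the $t$-th leaf has been chosen, and before it is read, we move the mark if $n_t$ of the marked child exceeds twice $n_t$ of the other one. Let $M_t(R)$ be the marked child after this update. Then $n_t(M_t(R))\le\frac23n_t(R)$. Consequently, each leaf that is read lies in at most $\log_{3/2}N$ of the cells $M_\nu(R)$.

When the mark moves, the new and old marked children have counts $r$ and $2r+1$ for some $r\ge0$. Exactly $3r$ earlier leaves then lie in $U_R\cup V_R$. From one move at $R$ to the next, $r$ at least doubles. Therefore
\begin{equation}\label{moves}
\sum_{\text{moves}}r\le2\sum_Rn_\nu(M_\nu(R))\le C\nu\log N .
\end{equation}

\smallskip\noindent\textit{2. A change of signs.}
Given the record, put $w_R'=w_R$ if $M_\nu(R)=V_R$, and $w_R'=-w_R$ otherwise. For a fixed record, this map is a bijection of the sign vectors. Under type $-1$ and signs $w'$, the parameter of leaf $t$ is $\mu_t-d_t$, where
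\[
d_t=2\eta\sum_Rw_R\mathbf 1_{\{\text{leaf }t\,\subset M_\nu(R)\}},\qquad|d_t|\le C\eta\log N .
\]
With parameter $\mu$, the value $y$ has probability $e^{y\mu}/(2\cosh\mu)$. The log-sum inequality and Taylor's formula thus give
\begin{equation}\label{KL}
\mathrm{KL}(P^+\|P^-)\le\E\sum_{t\le\nu}\big(d_t\xi_t+\tfrac12d_t^2\big)\le2\eta\,\E[\Sigma_\nu]+C\eta^2\log^2N\,\E[\nu],
\end{equation}
where $\Sigma_t=\sum_Rw_RS_t(M_t(R))$.

The marks $M_t$ are known before $y_t$ is read. So $\Sigma_t-\Sigma_{t-1}$ is the sum of a martingale difference and of one term for each move at time $t$, namely
\[
\mathsf J=\pm\,w_R\big(S_{t-1}(U_R)-S_{t-1}(V_R)\big).
\]
The occurrence of the move and the sign $\pm$ are determined by the first $t-1$ readings.

\smallskip\noindent\textit{3. The mean of $\mathsf J$.}
Condition on the first $t-1$ readings and on all signs except $w_R$. For the $3r$ earlier leaves in $U_R\cup V_R$, put $\tilde\mu_i=\mu_i-\eta w_R$ and $\tilde\xi_i=y_i-\tanh\tilde\mu_i$. These quantities are known under the conditioning, and $|\tilde\xi_i-\xi_i|\le\eta$. Let
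\[
\Xi=\Big|\sum_{i\subset U_R}\tilde\xi_i\Big|+\Big|\sum_{i\subset V_R}\tilde\xi_i\Big| .
\]
The conditional log-odds of $w_R$ are
\[
\sum_i\big(2\eta y_i-\log\cosh(\tilde\mu_i+\eta)+\log\cosh(\tilde\mu_i-\eta)\big)=2\eta\sum_i\tilde\xi_i+O(\eta^2r).
\]
So the conditional mean of $w_R$ is at most $\eta\Xi+C\eta^2r$ in absolute value. Since $\eta^2r\le1$, the conditional mean of $\mathsf J$ is at most
\[
\Xi(\eta\Xi+C\eta^2r)+3\eta r\le C\eta(\Xi^2+r)\le C\eta\big(S_{t-1}(U_R)^2+S_{t-1}(V_R)^2+r\big).
\]
Summing over the moves, we get
\begin{equation}\label{Sigma}
\E[\Sigma_\nu]\le C\eta\,\E\sum_{\text{moves}}\big(S_{t-1}(U_R)^2+S_{t-1}(V_R)^2+r\big).
\end{equation}

\smallskip\noindent\textit{4. Conclusion.}
A visited cell is specified by its depth and by the time of its first visit. The successive $\xi_i$ in that cell are again martingale differences bounded by $2$. Apply Azuma's inequality, and take a union bound over the depth, the time of first visit and the number of visits. There are at most $2N^3$ cases. Hence, with probability at least $1-N^{-2}$,
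\[
S_t(R)^2\le Cn_t(R)\log N\qquad\text{for all }t\text{ and }R.
\]
On this event, \eqref{moves} bounds the sum in \eqref{Sigma} by $C\nu\log^2N$. On its complement, the sum is at most $CN\sum_{\text{moves}}r\le CN^2\log N$. Since $\nu\ge1$, we conclude that $\E[\Sigma_\nu]\le C\eta\log^2N\,\E[\nu]$. Inserting this in \eqref{KL}, with $\eta^2=1/N$, proves the lemma.\qed

\begin{thebibliography}{99}
\small
\bibitem{AK} P. Andersson and A. Kohatsu-Higa. Unbiased simulation of stochastic differential equations using parametrix expansions. \textit{Bernoulli} 23 (2017).
\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \textit{Ann. Math. Statist.} 36 (1965).
\bibitem{BK} V. Bally and A. Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \textit{Ann. Appl. Probab.} 25 (2015).
\bibitem{BR} A. Beskos and G. O. Roberts. Exact simulation of diffusions. \textit{Ann. Appl. Probab.} 15 (2005).
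\bibitem{BJL} J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\bibitem{BZ} J. Blanchet and F. Zhang. Exact simulation for multivariate It\^o diffusions. arXiv:1706.05124.
\bibitem{BT} B. Bouchard and X. Tan. Unbiased simulation of Asian options. arXiv:2504.16349.
\bibitem{CT} T. T. Cai and X. L. Tan. Optimal estimation of a quadratic functional and detection of simultaneous signals. arXiv:1505.01585.
\bibitem{CCT} O. Collier, L. Comminges and A. B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. arXiv:1502.00665.
\bibitem{DOW} M. Doumbia, N. Oudjane and X. Warin. Unbiased Monte Carlo estimate of stochastic differential equations expectations. arXiv:1601.03139.
\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo path simulation. \textit{Oper. Res.} 56 (2008).
\bibitem{HTT} P. Henry-Labord\`ere, X. Tan and N. Touzi. Unbiased simulation of stochastic differential equations. \textit{Ann. Appl. Probab.} 27 (2017).
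\bibitem{Kry1} N. V. Krylov. \textit{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{Kry2} N. V. Krylov. \textit{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. AMS, 2008.
\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski. The main triangle projection in matrix spaces and its applications. \textit{Studia Math.} 34 (1970).
\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva. On hard quadrature problems for marginal distributions of SDEs with bounded smooth coefficients. arXiv:1603.08686.
\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \textit{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{Pol} J. Polchinski. Renormalization and effective Lagrangians. \textit{Nuclear Phys. B} 231 (1984).
\bibitem{RG} C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. \textit{Oper. Res.} 63 (2015).
\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \textit{J. Comput. System Sci.} 26 (1983).
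\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \textit{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{Tsy} A. B. Tsybakov. \textit{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}
\end{document}
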